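\documentclass[a4paper,11pt]{amsart}

\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\mni}{mni}
\DeclareMathOperator{\mci}{mci}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title[Sharp bounds from normalizers or centralizers]
{Sharp bounds for finite $p$-groups with small normalizers or centralizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a non-Dedekind finite $p$-group such that either
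(i) $|N_G(H):H|\le p^k$ for all $H\not\trianglelefteq G$, or
(ii) $|C_G(g):\gen{g}|\le p^k$ for all $\gen{g}\not\trianglelefteq G$.
Fern\'andez-Alcober, Legarreta, Tortora and Tota proved that $|G|\le p^{2k+2}$ if $p>2$, and that if $p=2$ then, outside two infinite families, $|G|\le 2^{f(k)}$ for a polynomial $f$ of degree four.
We find the best possible bounds for $p=2$: outside the same two families, $|G|\le 2^{2k+2}$ under (i), and $|G|\le 2^{2k+3}$ under (ii).
Both are attained for every $k\ge 2$, and we describe the groups that attain them; under (ii) there are exactly ten for each such $k$.
For $p>2$ we refine the known bound to one which is sharp for every value of the least order of a non-normal subgroup.
\end{abstract}

\maketitle

\section{Introduction}

A group is a \emph{Dedekind group} if all its subgroups are normal.
At the opposite extreme are the groups whose non-normal subgroups have small index in their normalizers or centralizers, and for finite $p$-groups such a condition tends to bound the order of the group.
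Following \cite{FLTT2}, we attach to a non-Dedekind finite group $G$ the invariants
\begin{align*}
\mni(G) &= \max\{\,|N_G(H):H| \mid H\not\trianglelefteq G\,\},\\
\mni^*(G) &= \max\{\,|N_G(\gen{g}):\gen{g}| \mid \gen{g}\not\trianglelefteq G\,\},\\
\mci^*(G) &= \max\{\,|C_G(g):\gen{g}| \mid \gen{g}\not\trianglelefteq G\,\}.
\end{align*}
They satisfy $\mci^*(G)\le\mni^*(G)\le\mni(G)$.

The finite $p$-groups with $\mni(G)=p$ were classified by Q.\ Zhang and Gao \cite{zha-gao}, in answer to a problem of Berkovich \cite[Problem 116 (i)]{ber}.
For odd $p$, X.\ Zhang and Guo \cite{zha-guo} showed that $\mni^*(G)=p^k$ implies $|G|\le p^{(2k+1)(k+1)}$.
Fern\'andez-Alcober, Legarreta, Tortora and Tota \cite[Theorem A]{FLTT2} lowered this to $|G|\le p^{2k+2}$, assuming only that one of the three invariants equals $p^k$.
Their bound is attained by $M_p(k+1)$, where
\[
M_p(n)=\gen{a,c \mid a^{p^n}=c^{p^n}=1,\ [a,c]=a^{p^{n-1}}}
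\quad\text{for $n\ge 2$.}
\]

For $p=2$ there is no bound at all, because of two families $\FF_1$ and $\FF_2$ introduced in \cite{FLTT2}.
A $2$-group in either family has the form $G=\gen{b,A}$, with $A$ abelian of index $2$ and $b^2\in\Omega_1(A)$.
Let $s=-1$, or let $s=-1+2^{n-1}$ and $n\ge 3$.
The action of $b$ is then as follows.
\begin{itemize}
\item[$\FF_1$:]
$\exp A=2^n$, and $a^b=a^s$ for all $a\in A$.
\item[$\FF_2$:]
$A=\gen{a_1}\times A^*$, with $o(a_1)=2^n\ge 4$, and with $|A^*|\le 2^n$ if $s\ne -1$.
We have $a_1^b=a_1^sz$ for an involution $z\in A^*$, and $a^b=a^s$ for all $a\in A^*$.
\end{itemize}
According to \cite[Theorem B]{FLTT2}, there is a polynomial $f$ of degree four such that $|G|\le 2^{f(k)}$ for every non-Dedekind finite $2$-group $G$ outside $\FF_1\cup\FF_2$ having one of the three invariants equal to $2^k$.
The subsequent papers \cite{FLTT3,FLTT4,FLTT5} are concerned with infinite groups, and we know of no improvement of this bound.
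Our main purpose is to replace $f$ with the best possible function, which we do in Theorems B and C below.

The method also applies to odd primes.
There it gives a short proof of the following refinement of \cite[Theorem A]{FLTT2}.

\begin{thmA}
Let $G$ be a non-abelian finite $p$-group, where $p>2$, and let $p^n$ be the least order of a non-normal subgroup of $G$.
If one of $\mni(G)$, $\mni^*(G)$, $\mci^*(G)$ equals $p^k$, then $n\le k+1$ and
\[
|G|\le
\begin{cases}
p^{2k+1}, & \text{if $n=1$,}\\
p^{k+n+\lfloor k/(n-1)\rfloor}, & \text{if $n\ge 2$.}
\end{cases}
\]
This is sharp for each of the three invariants, for all $k\ge 1$ and $1\le n\le k+1$.
In particular $|G|\le p^{2k+2}$, and if equality holds then either $G\cong M_p(k+1)$, or both $Z(G)$ and $G/Z(G)$ are elementary abelian of order $p^{k+1}$.
\end{thmA}

One may expect the bound $p^{2k+2}$ to remain valid for $p=2$ once $\FF_1$ and $\FF_2$ are excluded.
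This turns out to be true for normalizers and false for centralizers.
The counterexamples form a family $\FF_3$, whose members are the groups $G=\gen{b,P}$ in which $P=M_2(n)$ has index $2$, $n\ge 3$, and
\[
a^b=a^{-1}u,\quad c^b=c^{-1}v,\quad b^2=w,
\qquad\text{with $u,v,w\in\Omega_1(P)$ arbitrary.}
\]
Such a group has order $2^{2n+1}$, and $\mci^*(G)=2^{n-1}$ (see Theorem \ref{values}).

\begin{thmB}
Let $G$ be a non-Dedekind finite $2$-group outside $\FF_1\cup\FF_2$.
If $\mci^*(G)=2^k$ then $|G|\le 2^{2k+3}$, with equality if and only if $G\in\FF_3$.
For every $k\ge 2$ there are exactly ten groups, up to isomorphism, for which equality holds.
\end{thmB}

Thus $\FF_1\cup\FF_2\cup\FF_3$ contains every finite $p$-group with $|G|>p^2\mci^*(G)^2$.
In order to describe the extremal groups for normalizers we need one more family.
Put
\[
L(n)=\gen{a,c,e\mid a^{2^n}=c^{2^n}=e^2=[a,e]=[c,e]=1,\ [a,c]=e}.
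\]
The family $\FF_4$ consists of the groups $G=\gen{b,P}$ with $|G:P|=2$, $b^2\in\Omega_1(P)$ and $e^b=e$ which, for some $n\ge 3$, are of one of two kinds:
\begin{align}
&P=M_2(n)\times\gen{e},\ o(e)=2, && a^b=a^{-1}, && c^b=c^{-1}e;
\label{F4 first}\\
&P=L(n), && a^b=a^{-1}c^{2^{n-1}}, && c^b=c^{-1}a^{2^{n-1}}c^{2^{n-1}}.
\label{F4 second}
\end{align}

\begin{thmC}
Let $G$ be a non-Dedekind finite $2$-group outside $\FF_1\cup\FF_2$.
If $\mni(G)=2^k$ or $\mni^*(G)=2^k$, then $|G|\le 2^{2k+2}$.
The groups for which equality holds are precisely the following:
\begin{enumerate}
\item
$M_2(k+1)$, for $k\ge 2$.
\item
The groups in $\FF_4$ with $n=k$, for $k\ge 3$.
\item
The groups in which $Z(G)$ and $G/Z(G)$ are elementary abelian of order $2^{k+1}$, and every non-central element $g$ has order $4$ and satisfies $N_G(\gen{g})=\gen{g}Z(G)$.
These exist if and only if $k$ is even.
\end{enumerate}
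\end{thmC}

For $k\le 1$ there are no groups at all outside $\FF_1\cup\FF_2$ (Remark \ref{small k}), so the optimal bounds are determined for every $k$.
The groups in (iii) include Suzuki $2$-groups.
Their squaring maps are the quadratic almost perfect nonlinear permutations studied in cryptography, and we make no attempt to list them.

The idea of reducing to $p$-central groups by means of a theorem of Alperin is taken from \cite{FLTT1} and \cite{FLTT2}.
The first of these papers treats the stronger condition that $|C_G(g):\gen{g}|\le p^k$ for all non-central $g$.
We add two ingredients.
In a $p$-central group, every element of smaller order than all non-normal subgroups is central (Proposition \ref{p-central main}).
On the other hand, if a $2$-central group $P$ has index $2$ in $G$, then an element of $G\smallsetminus P$ that inverts $\Omega_2(P)$ also inverts $P/\Omega_1(P)$ (Lemma \ref{inverting}).

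\vspace{10pt}

\noindent
\textit{Notation.\/}
We write $[x,y]=x^{-1}x^y$, and $o(x)$ for the order of $x$.
For a finite $p$-group $G$, the subgroup generated by the elements of order at most $p^i$ is $\Omega_i(G)$.
We call $G$ \emph{$p$-central} if $p>2$ and $\Omega_1(G)\le Z(G)$, or if $p=2$ and $\Omega_2(G)\le Z(G)$.

\section{Preliminary results}

We start with the results that we quote from the literature.
The first is contained in Propositions 2.2 and 2.3 of \cite{FLTT2}.

\begin{pro}
\label{quoted}
Let $G$ be a finite $p$-group.
\begin{enumerate}
\item
If $G$ is not Dedekind, then $\mni(G)=\mni^*(G)$.
\item
If $A\le G$ is abelian and all subgroups of $A$ are normal in $G$, then for every $g\in G$ there is an integer $s$ such that $a^g=a^s$ for all $a\in A$.
\end{enumerate}
\end{pro}

In (ii), it follows that if $g$ centralizes (or inverts) one element of maximal order of $A$, then it centralizes (or inverts) all of $A$.

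\begin{thm}[Alperin; see {\cite[Chapter III, Theorem 12.1]{hup}}]
\label{alperin}
Let $G$ be a finite $p$-group, let $p^i>2$, and let $V$ be maximal among the abelian normal subgroups of $G$ of exponent at most $p^i$.
Then $\Omega_i(C_G(V))=V$.
\end{thm}

\begin{thm}[{\cite[Theorem A]{FLTT1}}]
\label{mci}
Let $G\not\cong Q_8$ be a non-abelian finite $p$-group.
If $|C_G(g):\gen{g}|\le p^k$ for all $g\in G\smallsetminus Z(G)$, then $|G|\le p^{2k+2}$.
\end{thm}

Recall also that a non-abelian Dedekind $p$-group is the direct product of $Q_8$ and an elementary abelian $2$-group.
Hence a Dedekind $p$-group is abelian if it is $p$-central, or if it has a central element of order $4$.
Observe further that $\mci^*(H)\le\mci^*(G)$ for every non-Dedekind subgroup $H$ of $G$.

The power structure of $p$-central groups is well known (see \cite{buc}, \cite{laf}, \cite{gon-wei} and \cite[Lemma 2.3]{FLTT1}).
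We include a proof of what we need, valid for all primes.

\begin{lem}
\label{power structure}
Let $P$ be a $p$-central $p$-group, and let $i\ge 0$.
Then:
\begin{enumerate}
\item
$x^{p^i}=y^{p^i}$ if and only if $x\Omega_i(P)=y\Omega_i(P)$.
In particular, $\exp\Omega_i(P)\le p^i$, and the number of $p^i$th powers in $P$ is $|P:\Omega_i(P)|$.
\item
$P/\Omega_i(P)$ is $p$-central.
\item
$|\Omega_{i+2}(P):\Omega_{i+1}(P)|\le|\Omega_{i+1}(P):\Omega_i(P)|$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $q=p$ if $p>2$, and $q=4$ if $p=2$.
We first show, by induction on $|P|$, that $x^p=y^p$ implies $(x^{-1}y)^p=1$.
We may assume that $P=\gen{x,y}$, and it suffices to see that $P$ is abelian.
Suppose that it is not.
Then $\gen{x,x^y}\le\gen{x}\Phi(P)$ is a proper subgroup, and $(x^y)^p=x^p$.
By induction $[x,y]^p=1$, and so $[x,y]$ is central.
Hence
\[
(x^{-1}y)^q=x^{-q}y^q[y,x^{-1}]^{\binom q2}=1.
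\]
Thus $x^{-1}y$ is central and $P$ is abelian, a contradiction.

Since $W=\Omega_1(P)$ is central and elementary abelian, (i) follows for $i=1$.
If $x^q\in W$ then $x^p$ is central, so $(x^g)^p=x^p$ and $x^gW=xW$ for all $g\in P$.
This gives (ii) for $i=1$.
For $i\ge 2$, write $K/W=\Omega_{i-1}(P/W)$.
By the case $i=1$ and induction on $i$,
\[
x^{p^i}=y^{p^i}
\iff
(xW)^{p^{i-1}}=(yW)^{p^{i-1}}
\iff
xK=yK,
\]
and $P/K$ is $p$-central.
Taking $y=1$ we get $K=\Omega_i(P)$, which proves (i) and (ii).
Finally, by (i), $|\Omega_{i+1}(P):\Omega_i(P)|$ is the number of elements of $W$ that are $p^i$th powers in $P$.
This number does not increase with $i$.
\end{proof}

We close the section with two counting arguments.
The first one is essentially in the proof of \cite[Theorem A]{FLTT1}.

\begin{lem}
\label{elementary}
Let $G$ be a finite $p$-group with a non-central elementary abelian normal subgroup $E$.
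If $\mci^*(G)\le p^k$, then $|G|\le p^{2k+1}$.
\end{lem}

\begin{proof}
Take $x\in E\smallsetminus Z(G)$.
Then $\gen{x}$ is non-normal of order $p$, and so $|E|\le|C_G(x)|\le p^{k+1}$.
The conjugacy class of $x$ is a proper subset of $E$, whence $|G:C_G(x)|\le p^k$.
\end{proof}

\begin{lem}
\label{conjugates}
Let $T$ be a central elementary abelian subgroup of a finite $2$-group $G$, and let $x\in G$ have order $2^n\ge 4$, with $x^{2^{n-1}}\in T$.
For $t,t'\in T$ we have $\gen{xt}=\gen{xt'}$ if and only if $tt'\in\gen{x^{2^{n-1}}}$.
Consequently, if all conjugates of $x$ lie in $xT\cup x^{-1}T$, then $|G:N_G(\gen{x})|\le|T|/2$.
\end{lem}

\begin{proof}
Both subgroups have order $2^n$.
So they coincide if and only if $tt'\in\gen{xt}$, and the only involution of $\gen{xt}$ is $x^{2^{n-1}}$.
For the last assertion, note that $\gen{x^{-1}t}=\gen{xt}$.
\end{proof}

\section{Odd primes and $p$-central groups}

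The aim of this section is Theorem A.
The first two results hold for all primes, and will be needed again when $p=2$.

\begin{pro}
\label{p-central main}
Let $P$ be a non-abelian $p$-central $p$-group with $\mci^*(P)\le p^k$.
Let $p^n$ be the least order of a non-normal subgroup of $P$; such a subgroup is cyclic, say $\gen{x}$.
Put $D=\Omega_{n-1}(P)$ and $|\Omega_n(P):D|=p^{d+1}$.
Then $n\ge 2$, with $n\ge 3$ if $p=2$, and:
\begin{enumerate}
\item
$D\le Z(P)$.
\item
$p\le|P:C_P(x)|\le p^d$. In particular, $d\ge 1$.
\item
$d(n-1)\le k$ and $|P|\le p^{k+n+d}$.
\end{enumerate}
\end{pro}

\begin{proof}
Every non-normal subgroup contains a non-normal cyclic subgroup, which justifies the choice of $x$.
The lower bound for $n$ holds because $P$ is $p$-central.

(i)
By Lemma \ref{power structure}, $D$ has exponent $p^{n-1}$.
Hence all its cyclic subgroups, and so all its subgroups, are normal in $P$.
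Being Dedekind and $p$-central, $D$ is abelian.
If $g\in P\smallsetminus D$, then $\gen{g}$ contains an element of order $p^{n-1}$.
This is an element of maximal order of $D$ which commutes with $g$, and so $g$ centralizes $D$ by Proposition \ref{quoted}.

(ii)
Put $C=C_P(x)$, a proper subgroup of $P$, and use bars for images in $P/D$.
Let $g\in P$.
Since $x^p$ is central we have $(x^g)^p=x^p$, and so $[x,g]\in\Omega_1(P)\le Z(P)$ by Lemma \ref{power structure}.
Then $[x,g^p]=[x,g]^p=1$.
Thus $\overline C$ contains all the $p$th powers of $\overline P$.
As $\overline P$ is $p$-central and $\Omega_1(\overline P)=\Omega_n(P)/D$, there are $|\overline P|/p^{d+1}$ of these.

Now let $\gen{\overline y}$ be a maximal cyclic subgroup of $\overline P$ containing $\overline x\ne\overline 1$.
Then $\overline y$ is not a $p$th power, and $y\in C$ because $x\in\gen{y}D$ and $D$ is central.
Hence $|\overline C|>|\overline P|/p^{d+1}$, that is, $|P:C|\le p^d$.

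(iii)
By part (iii) of Lemma \ref{power structure}, we have $|D|\ge p^{(d+1)(n-1)}$.
Therefore
\begin{equation}
\label{size of D}
p^k\ge|C:\gen{x}|\ge|\gen{x}D:\gen{x}|=|D|/p^{n-1}\ge p^{d(n-1)}.
\end{equation}
Also $|P|=|P:C|\,|C|\le p^d\,p^{k+n}$.
\end{proof}

\begin{cor}
\label{p-central bound}
Let $P$ be a non-abelian $p$-central $p$-group with $\mci^*(P)\le p^k$.
Then $|P|\le p^{2k+2}$.
If equality holds, then one of the following occurs:
\begin{enumerate}
\item
$P\cong M_p(k+1)$, with $k\ge 2$ if $p=2$.
\item
$p>2$, and $Z(P)$ and $P/Z(P)$ are elementary abelian of order $p^{k+1}$.
\end{enumerate}
\end{cor}

\begin{proof}
We keep the notation of Proposition \ref{p-central main}.
The bound follows from
\[
n+d=d(n-1)+2-(d-1)(n-2)\le k+2.
\]
Suppose that $|P|=p^{2k+2}$.
Then $k=d(n-1)$, and either $n=2$ or $d=1$.
Moreover $|P|=p^{n(d+1)}$.
By Lemma \ref{power structure}, it follows that $P=\Omega_n(P)$ and that $\Omega_i(P)/\Omega_{i-1}(P)$ is elementary abelian of order $p^{d+1}$ for $1\le i\le n$.
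Equality holds throughout (\ref{size of D}), so $C_P(x)=\gen{x}D$, and consequently $Z(P)=D$.
If $n=2$, this gives (ii).

Let $d=1$, so that $n=k+1$.
Then $|P:Z(P)|=p^2$, and so $|P'|=p$.
By Lemma \ref{power structure}, the map $g\mapsto g^{p^{n-1}}$ induces an injection, hence a bijection, from $P/D$ to $\Omega_1(P)$.
Choose $a$ such that $\gen{a^{p^{n-1}}}=P'$, and choose $c\notin\gen{a}D$.
Then $a$ and $c$ have order $p^n$ and $\gen{a}\cap\gen{c}=1$, whence $P=\gen{a}\gen{c}$.
After replacing $c$ with another generator of $\gen{c}$, we have $[a,c]=a^{p^{n-1}}$.
Thus (i) holds.
\end{proof}

\begin{proof}[Proof of Theorem A]
In every case we have $\mci^*(G)\le p^k$.
Let $V$ be a maximal elementary abelian normal subgroup of $G$.
If $V$ is not central, then $n=1$, and $|G|\le p^{2k+1}$ by Lemma \ref{elementary}.
If $V$ is central, then $G$ is $p$-central by Theorem \ref{alperin}.
Then Proposition \ref{p-central main} gives $n\ge 2$ and $|G|\le p^{k+n+d}$, where $1\le d\le k/(n-1)$.
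The last assertion follows from Corollary \ref{p-central bound}, and sharpness from the two examples below.
\end{proof}

\begin{exa}
\label{sharp}
Let $p$ be any prime and $2\le n\le k+1$.
Write $k=d(n-1)+j$ with $0\le j<n-1$, and let $A$ be the direct product of $d$ copies of $C_{p^n}$ and one of $C_{p^j}$.
Put $G=\gen{t}\ltimes A$, where $o(t)=p^n$ and $a^t=a^{1+p^{n-1}}$ for all $a\in A$.
Then $|G|=p^{k+n+d}$.

The element $t$ acts on the abelian group $B=\gen{t^p}\times A$ as the $(1+p^{n-1})$th power, so all subgroups of $B$ are normal in $G$.
Since $G'$ is central of exponent $p$, every $g\in G\smallsetminus B$ has order $p^n$ and generates a complement of $A$.
Hence $N_A(\gen{g})=C_A(g)=\Omega_{n-1}(A)$, which is a proper subgroup of $A$ of order $p^k$.
Thus all non-normal cyclic subgroups have order $p^n$, and the three invariants equal $p^k$.
For $n=k+1$ we obtain $M_p(k+1)$, the example of \cite{FLTT1,FLTT2}.
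\end{exa}

\begin{exa}
Let $A$ be the direct product of $k$ copies of $C_{p^2}$, and put $G=\gen{t}\ltimes A$, where $o(t)=p$ and $a^t=a^{1+p}$ for all $a\in A$.
All subgroups of $A$ are normal in $G$.
If $g\notin A$ then $|C_G(g)|=p^{k+1}$ and $|N_G(\gen{g}):C_G(g)|\le o(g)/p$, so that $|N_G(\gen{g}):\gen{g}|\le p^k$.
Since $\gen{t}$ is not normal, the three invariants equal $p^k$.
Here $n=1$ and $|G|=p^{2k+1}$.
\end{exa}

\section{The even prime}

Let us say that a finite $2$-group $G$ is an \emph{inverting extension} of $P$ if $P$ is a $2$-central subgroup of index $2$, and every element of $G\smallsetminus P$ inverts $\Omega_2(P)$.

\begin{lem}
\label{inverting}
Let $G$ be an inverting extension of $P$, and put $W=\Omega_1(P)$.
Then $W\le Z(G)$, and for every $b\in G\smallsetminus P$ we have
\[
C_P(b)=W,\qquad b^2\in W,\qquad\text{and}\qquad g^b\in g^{-1}W\ \text{ for all $g\in P$.}
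\]
In particular, $b$ inverts the square of every element of $P$, and all conjugates in $G$ of an element $g\in P$ lie in $gW\cup g^{-1}W$.
\end{lem}

\begin{proof}
Clearly $W\le Z(G)$.
The subgroup $C_P(b)$ has no elements of order $4$, so it equals $W$, and it contains $b^2$.
We prove that $t=gg^b$ lies in $W$ by induction on $o(g)$, the case $o(g)\le 4$ being clear.
By induction $(g^b)^2\in g^{-2}W$, and so $(g^b)^4=(g^{-1})^4$.
Then Lemma \ref{power structure} yields $t\in\Omega_2(P)\le Z(P)$.
Since $b^2$ is central, $t^b=g^bg=t^g=t$.
Hence $t\in C_P(b)=W$.
The last assertion holds because every element of $P$ is a product of two elements of $G\smallsetminus P$.
\end{proof}

We construct and study the families $\FF_3$ and $\FF_4$ at the same time.
Let $n\ge 3$, and let $P$ be one of $M_2(n)$, $M_2(n)\times\gen{e}$ and $L(n)$.
Put $E=1$ in the first case, and $E=\gen{e}$ in the other two.
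Then $Z=Z(P)=\gen{a^2}\times\gen{c^2}\times E$ has index $4$ in $P$, and $P'$ is generated by the involution $z=[a,c]$.
Since $n\ge 3$, the map
\[
\pi\colon g\longmapsto g^{2^{n-1}}
\]
is an endomorphism of $P$, with kernel $Z$.
Thus all elements of $P\smallsetminus Z$ have order $2^n$, the group $P$ is $2$-central, and
$W=\Omega_1(P)=\gen{\pi(a)}\times\gen{\pi(c)}\times E$.

Given $u,v,w\in W$, the assignment $a\mapsto a^{-1}u$, $c\mapsto c^{-1}v$, together with the identity on $E$, preserves the defining relations of $P$.
The resulting endomorphism inverts $Z$, so it fixes $W$, and its square is the identity.
Hence there is a cyclic extension
\[
G(P;u,v,w)=\gen{b,P},\qquad a^b=a^{-1}u,\quad c^b=c^{-1}v,\quad b^2=w,
\]
in which $P$ has index $2$ and $b$ inverts $Z$.
It is an inverting extension of $P$.
Conversely, by Lemma \ref{inverting}, every inverting extension of $P$ has this form.

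For $g\in P\smallsetminus Z$, put $T_g=\gen{\pi(g),z,gg^b}\le W$.
This subgroup depends only on the coset $gZ$, and since $(ac)(ac)^b=uvz$, we have
\begin{equation}
\label{the T's}
T_a=\gen{\pi(a),z,u},\quad T_c=\gen{\pi(c),z,v},\quad T_{ac}=\gen{\pi(a)\pi(c),z,uv}.
\end{equation}

\begin{lem}
\label{construction}
Let $G=G(P;u,v,w)$ be as above.
Then:
\begin{enumerate}
\item
All subgroups of $Z$ are normal in $G$.
\item
If $g\in P\smallsetminus Z$, then $|C_G(g):\gen{g}|=2^{n-1}|E|$ and $|G:N_G(\gen{g})|=|T_g|/2$.
\item
If $g\in G\smallsetminus P$, then $|N_G(\gen{g}):\gen{g}|\le|W|\le 2^{n-1}|E|$.
\item
$G$ has no abelian subgroups of index $2$, and so $G\notin\FF_1\cup\FF_2$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) holds because $b$ inverts $Z$.
If $g\in P\smallsetminus Z$ then $C_G(g)\le P$ by Lemma \ref{inverting}, and so $C_G(g)=\gen{g}Z$.
The conjugates of $g$ are $g$, $gz$, $g^b$ and $g^bz$.
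Hence the conjugates of $\gen{g}$ are the subgroups $\gen{gt}$ with $t\in\gen{z,gg^b}$, and (ii) follows from Lemma \ref{conjugates}.

If $g\in G\smallsetminus P$, then $|C_G(g)|=2|W|$ and $o(g)\le 4$ by Lemma \ref{inverting}.
As $|N_G(\gen{g}):C_G(g)|\le o(g)/2$, we get (iii).
Finally, an abelian subgroup of index $2$ would contain such an element $g$, which is impossible since $2|W|<|P|$.
\end{proof}

\begin{thm}
\label{values}
Let $n\ge 3$.
\begin{enumerate}
\item
If $G\in\FF_3$ has parameter $n$, then $|G|=2^{2n+1}$, $\mci^*(G)=2^{n-1}$ and $\mni(G)=2^n$.
There are exactly ten such groups up to isomorphism.
\item
If $G\in\FF_4$ has parameter $n$, then $|G|=2^{2n+2}$ and $\mci^*(G)=\mni(G)=2^n$.
\end{enumerate}
\end{thm}

\begin{proof}
We use Lemma \ref{construction}, (\ref{the T's}), and the equality $\mni(G)=\mni^*(G)$.
For $G\in\FF_3$ we have $T_c=W$, of order $4$.
So $\gen{c}$ is a non-normal subgroup whose normalizer has index $2$, and the values in (i) follow.
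For $G\in\FF_4$ we have $|W|=8$.
In case (\ref{F4 first}) we get $T_a=\gen{z}$ and $T_c=T_{ac}=W$, and in case (\ref{F4 second}) we get $T_a=T_c=T_{ac}=W$.
So $P$ contains cyclic subgroups which are not normal in $G$, and each of them has four conjugates.
This proves (ii).

It remains to count the groups in (i).
Here $z=\pi(a)$ and $Z=\Phi(P)$, and $P$ is the subgroup generated by the elements of $G$ of order greater than $4$.
Call $(a',c',b')$ a \emph{frame} of $G$ if $b'\notin P$, and $a',c'$ generate $P$ and satisfy the defining relations of $M_2(n)$.
The frames are exactly the triples with
\[
a'\in aZ,\qquad c'\in cZ\cup acZ,\qquad b'\in bP.
\]
To a frame we attach the quadruple $(q_1,q_2,q_3,q_4)$ of vectors of $\F_2^2$ given by the squares of $b'$, $b'a'$, $b'c'$ and $b'a'c'$, expressed in the basis $\pi(a'),\pi(c')$ of $W$.
For the frame $(a,c,b)$ these squares are $w$, $wu$, $wv$ and $wuvz$.
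Hence the quadruples that occur in $\FF_3$ are the $64$ quadruples with sum $(1,0)$, and two groups are isomorphic if and only if they have frames with the same quadruple.

The quadruple of a frame depends only on its image in the elementary abelian group $G/Z$, because the elements outside $P$ invert $Z$.
Put $\tau(i,j)=(i+j,j)$.
Replacing $b'$ with $b'a'$, $b'$ with $b'c'$, or $c'$ with $a'c'$, changes the quadruple into
\[
(q_2,q_1,q_4,q_3),\qquad (q_3,q_4,q_1,q_2),\qquad\text{or}\qquad(\tau q_1,\tau q_2,\tau q_4,\tau q_3),
\]
respectively.
So we have to count the orbits of the group of order $8$ generated by these three maps.
Five of its elements permute the positions as a double transposition or a $4$-cycle, and any quadruple fixed by one of them has sum zero.
The remaining two non-trivial elements are the third map and a conjugate of it.
The third map fixes a quadruple if and only if $q_1,q_2\in\{(0,0),(1,0)\}$ and $q_4=\tau q_3$.
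Exactly $8$ such quadruples have sum $(1,0)$, since $q_1$ and $q_3$ determine $q_2$.
The number of orbits is therefore $(64+8+8)/8=10$.
\end{proof}

We now turn to the upper bounds.
The next two lemmas cover the situations in which $\FF_1$ and $\FF_2$ arise.

\begin{lem}
\label{abelian case}
Let $G$ be a non-Dedekind inverting extension of an abelian group $A$.
If $\mci^*(G)\le 2^k$ and $|G|\ge 2^{2k+2}$, then $G\in\FF_1\cup\FF_2$.
\end{lem}

\begin{proof}
Let $b\in G\smallsetminus A$, so that $b^2\in\Omega_1(A)$, and put $\exp A=2^n$.
If $n\le 2$ then $b$ inverts $A$ and $G\in\FF_1$, so let $n\ge 3$.
Write $A=\gen{a_1}\times A^*$ with $o(a_1)=2^n$.
By Lemma \ref{inverting},
\[
a_1^b=a_1^sz,\qquad\text{where $s\in\{-1,-1+2^{n-1}\}$ and $z\in\Omega_1(A^*)$.}
\]
If all subgroups of $A$ are normal in $G$, then $z=1$ and $G\in\FF_1$ by Proposition \ref{quoted}.

Suppose then that some cyclic subgroup of $A$ is not normal in $G$.
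Every such subgroup has index at most $2^k$ in $A$, and hence order at least $2^{k+1}$.
It follows that $n\ge k+1$, that $|A^*|\le 2^k$, and that all subgroups of $\Omega_k(A)$ are normal in $G$.
Now $a_1^{2^{n-k}}$ is a square of order $2^k$, and $b$ inverts it by Lemma \ref{inverting}.
By Proposition \ref{quoted}, $b$ inverts $\Omega_k(A)$, which contains $A^*$.
Since $\exp A^*\le 2^{n-1}$, this means that $a^b=a^s$ for all $a\in A^*$.
Finally $z\ne 1$, as otherwise all subgroups of $A$ would be normal.
Thus $G\in\FF_2$.
\end{proof}

The beginning of the next proof is adapted from that of \cite[Theorem A]{FLTT1}.

\begin{lem}
\label{exponent 4}
Let $G\notin\FF_1$ be a non-Dedekind finite $2$-group with $\mci^*(G)\le 2^k$, and let $W$ be a central elementary abelian subgroup of order at least $2^{k+1}$.
Suppose that there is a non-normal subgroup $\gen{x}$ with $x^2\in W$ and $[x,G]\le W$.
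Then $W=Z(G)$, $|W|=2^{k+1}$, $G/W$ is elementary abelian, and every $g\in G\smallsetminus W$ has order $4$ and generates a non-normal subgroup.
\end{lem}

\begin{proof}
If $\gen{g}$ is not normal in $G$, then
\[
2^k\ge|C_G(g):\gen{g}|\ge|W:W\cap\gen{g}|\ge|W|/2\ge 2^k.
\]
Hence $|W|=2^{k+1}$, and
\begin{equation}
\label{tight}
C_G(g)=\gen{g}W\quad\text{and}\quad W\cap\gen{g}\ne 1,\qquad\text{whenever $\gen{g}\not\trianglelefteq G$.}
\end{equation}
In particular $C_G(x)=W\cup xW$, and so $Z(G)=W$.
An involution outside $W$ would generate a non-normal subgroup, so by (\ref{tight}) there are none.

For every $g\in G$ we have $[x,g^2]=[x,g]^2=1$, and so $g^2\in W\cup xW$.
If $g^2\in xW$ then $g$ centralizes $x$, whence $g\in W\cup xW$ and $g^2\in W$, which is absurd.
Thus $G/W$ is elementary abelian, and all elements outside $W$ have order $4$.

Suppose finally that $\gen{y}\trianglelefteq G$ for some $y\notin W$.
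Then $A=C_G(y)$ has index $2$.
If $g\in A$ and $\gen{g}\not\trianglelefteq G$, then $y\in gW$ by (\ref{tight}), say $g=yt$ with $t\in W$.
But then the conjugates of $g$ are $y^{\pm1}t=g^{\pm1}$, a contradiction.
Hence all subgroups of $A$ are normal in $G$.
Since $y\in Z(A)$ has order $4$, the Dedekind group $A$ is abelian.
An element $b\notin A$ inverts $y$, so it inverts $A$ by Proposition \ref{quoted}, and $b^2\in W\le\Omega_1(A)$.
Thus $G\in\FF_1$, contrary to the hypothesis.
\end{proof}

\begin{pro}
\label{reduction}
Let $G$ be a non-Dedekind finite $2$-group outside $\FF_1\cup\FF_2$.
Suppose that either $\mci^*(G)=2^k$ and $|G|\ge 2^{2k+3}$, or $\mni(G)=2^k$ and $|G|\ge 2^{2k+2}$.
Then one of the following holds:
\begin{enumerate}
\item
$Z(G)$ is elementary abelian of order $2^{k+1}$, $G/Z(G)$ is elementary abelian, and every non-central element generates a non-normal subgroup of order $4$.
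\item
$G$ is $2$-central.
\item
$G$ is an inverting extension of a non-abelian group.
\end{enumerate}
\end{pro}

\begin{proof}
Under either hypothesis, $\mci^*(G)\le 2^k$ and $|G|\ge 2^{2k+2}$.
Let $V$ be maximal among the abelian normal subgroups of $G$ of exponent at most $4$.
By Lemma \ref{elementary}, $W=\Omega_1(V)$ is central in $G$.

Assume first that $\gen{x}\not\trianglelefteq G$ for some $x\in V$.
Then $o(x)=4$.
The conjugates of $x$ lie in $V$ and have the same square as $x$, so they lie in $xW$.
If $\mci^*(G)=2^k$, this gives
\[
|G|\le|W|\,|C_G(x)|\le 2^{k+2}|W|.
\]
If $\mni(G)=2^k$, then Lemma \ref{conjugates} gives
\[
|G|\le\tfrac12|W|\,|N_G(\gen{x})|\le 2^{k+1}|W|.
\]
So each of the two hypotheses implies that $|W|\ge 2^{k+1}$, and (i) holds by Lemma \ref{exponent 4}.

Assume now that all subgroups of $V$ are normal in $G$.
By Proposition \ref{quoted}, every element of $G$ centralizes or inverts $V$, and so $P=C_G(V)$ has index at most $2$.
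By Theorem \ref{alperin} we have $\Omega_2(P)=V$, so that $P$ is $2$-central.
If $G=P$ we obtain (ii).
Otherwise $G$ is an inverting extension of $P$, and $P$ is non-abelian by Lemma \ref{abelian case}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose that $|G|\ge 2^{2k+3}$, and apply Proposition \ref{reduction}.
Case (i) is excluded by Theorem \ref{mci}, and case (ii) by Corollary \ref{p-central bound}.
So $G$ is an inverting extension of a non-abelian group $P$, with $\mci^*(P)\le 2^k$ and $|P|\ge 2^{2k+2}$.
By Corollary \ref{p-central bound}, we have $k\ge 2$ and $P\cong M_2(k+1)$.
Hence $|G|=2^{2k+3}$, and $G\in\FF_3$ by Lemma \ref{inverting}.
The remaining assertions follow from Theorem \ref{values} and part (iv) of Lemma \ref{construction}.
\end{proof}

Before proving Theorem C, we settle the existence of the groups in its part (iii).
The parity argument is the one used for quadratic almost perfect nonlinear permutations (see \cite{nyb}), and the examples are Suzuki $2$-groups \cite{hig}.

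\begin{lem}
\label{suzuki}
Let $k\ge 1$.
A group as in part (iii) of Theorem C exists if and only if $k$ is even.
Every such group has $\mni(G)=2^k$, and lies outside $\FF_1\cup\FF_2$.
\end{lem}

\begin{proof}
Let $G$ be such a group, and put $Z=Z(G)$.
Clearly $\mni(G)=\mni^*(G)=2^k$.
If $(hg)^2=h^2$ then $g^h=g^{-1}$, and this forces $g\in Z$.
So squaring induces a bijection $G/Z\to Z$.
Composing it with a non-trivial homomorphism $\lambda\colon Z\to\F_2$, we get a quadratic form on $G/Z$ that takes both values equally often.
Its associated alternating form $\lambda([g,h])$ must then have a non-trivial radical.
On the other hand, if $g\notin Z$ then $[g,G]$ has order $|G:C_G(g)|=2^k$, so $gZ$ lies in the radical for exactly one $\lambda$.
There are $2^{k+1}-1$ choices both for $gZ$ and for $\lambda$, and so every radical has dimension $1$.
Since alternating forms have even rank, $k$ is even.
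Then $k\ge 2$, and non-central elements have centralizers of index at least $4$.
Hence $G\notin\FF_1\cup\FF_2$.

Conversely, let $k$ be even, let $F$ be the field with $2^{k+1}$ elements, and define a group structure on $F\times F$ by
\[
(\alpha,\beta)(\alpha',\beta')=(\alpha+\alpha',\beta+\beta'+\alpha^2\alpha').
\]
The square of $(\alpha,\beta)$ is $(0,\alpha^3)$, and its commutator with $(\alpha',\beta')$ is $(0,\alpha\alpha'(\alpha+\alpha'))$.
So the centre is $Z=\{0\}\times F$, and every $g\notin Z$ has order $4$ and centralizer $\gen{g}Z$.
No element $h$ inverts $g$, since then $(hg)^2=h^2$, whereas cubing is a bijection of $F$.
Hence $N_G(\gen{g})=\gen{g}Z$.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Proposition \ref{quoted}, $\mni(G)=\mni^*(G)=2^k$.
If $G\notin\FF_3$ then $|G|\le 4\mci^*(G)^2\le 2^{2k+2}$ by Theorem B, and if $G\in\FF_3$ then $|G|=2^{2k+1}$ by Theorem \ref{values}.
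This proves the bound.

The groups in (i), (ii) and (iii) attain it, by Example \ref{sharp}, Theorem \ref{values} and Lemma \ref{suzuki}.
We know that those in (ii) and (iii) lie outside $\FF_1\cup\FF_2$.
So does $M_2(k+1)$ for $k\ge 2$, since it is non-abelian and $2$-central, while every group in $\FF_1\cup\FF_2$ is generated by the elements outside $A$, which have order at most $4$.

Suppose now that $|G|=2^{2k+2}$, and apply Proposition \ref{reduction}.
In its first case, $|\gen{g}Z(G):\gen{g}|=2^k$ for every non-central $g$, so $N_G(\gen{g})=\gen{g}Z(G)$ and $G$ is as in (iii).
In the second, $G$ is as in (i) by Corollary \ref{p-central bound}.
So let $G$ be an inverting extension of a non-abelian group $P$.
We show that $G\in\FF_4$, with $n=k$.

Let $x$, $n$, $d$ and $D$ be as in Proposition \ref{p-central main}, and put $W=\Omega_1(P)$ and $|W|=2^r$.
By Lemmas \ref{inverting} and \ref{conjugates},
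\begin{equation}
\label{upper}
2^{2k+2}=|G|\le 2^{r-1}|N_G(\gen{x})|\le 2^{r-1+n+k},
\end{equation}
and so $k\le n+r-3$.
By Lemma \ref{power structure} we have $|D|\ge 2^{r+(d+1)(n-2)}$, and hence
\begin{equation}
\label{lower}
2^k\ge|N_G(\gen{x}):\gen{x}|\ge|\gen{x}D:\gen{x}|\ge 2^{r-1+d(n-2)}\ge 2^{n+r-3}.
\end{equation}
Thus equality holds throughout (\ref{upper}) and (\ref{lower}).
As $n\ge 3$, we get $d=1$, and so $|P:C_P(x)|=2$.
Moreover $N_G(\gen{x})=\gen{x}D=C_P(x)$ has index $2^{r-1}$ in $G$.
It follows that $r=3$, $k=n$ and $|P:D|=4$.
Consequently $P=\Omega_n(P)$, $D=Z(P)$ has order $2^{2n-1}$, and $P'=\gen{z}$ has order $2$.

The map $\pi\colon g\mapsto g^{2^{n-1}}$ is then an endomorphism of $P$ with kernel $D$, whose image $U$ has index $2$ in $W$.
If $a$ and $c$ generate $P$ modulo $D$, and $e\in W\smallsetminus U$, then comparing orders gives $D=\gen{a^2}\times\gen{c^2}\times\gen{e}$.
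If $z\in U$ we choose $a$ with $\pi(a)=z$, and we get $P=M_2(n)\times\gen{e}$.
If $z\notin U$ we choose $e=z$, and we get $P=L(n)$.
In both cases $G=G(P;u,v,w)$ for some $u,v,w\in W$.
By Lemma \ref{construction}, none of the subgroups in (\ref{the T's}) has order $4$, since otherwise $\mni(G)\ge 2^{n+1}$.
Note also that replacing $b$ with $bc$ changes $(u,v)$ into $(uz,v)$, and replacing $b$ with $ba$ changes it into $(u,vz)$.

Let $z=\pi(a)$.
Then $T_a=\gen{z,u}$ has order $2$, and we may assume that $u=1$.
Also $T_c=\gen{U,v}$ equals $W$, so $v\notin U$ and we may take $e=v$.
This is (\ref{F4 first}).

Let $z\notin U$.
Then $T_a=T_c=T_{ac}=W$.
We may assume that $u\in U$, and then $u=\pi(c)$ or $u=\pi(ac)$.
Replacing $c$ with $ac$ if necessary, we have $u=\pi(c)$.
We may further assume that $v\in U$.
Now $v\notin\gen{\pi(c)}$ and $uv\notin\gen{\pi(a)\pi(c)}$, which leaves only $v=\pi(a)\pi(c)$.
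This is (\ref{F4 second}), and the proof is complete.
\end{proof}

\begin{rmk}
\label{small k}
Every non-Dedekind finite $2$-group with $\mci^*(G)\le 2$ lies in $\FF_1\cup\FF_2$.
Indeed, by Theorem B we only need to consider groups of order at most $16$.
The non-Dedekind ones outside $\FF_1$ are $(C_2\times C_2)\rtimes C_4$, the modular group of order $16$, and the central product of $C_4$ and $D_8$.
Each of them has a non-central involution with centralizer of order $8$.
\end{rmk}

\begin{rmk}
The bound $|G|\le p^{k+n+\lfloor k/(n-1)\rfloor}$ of Theorem A also holds for $p=2$ and $n\ge 3$, with no exceptions, and it is sharp by Example \ref{sharp}.
In this case all subgroups of exponent at most $4$ are normal.
So, as in the proof of Proposition \ref{reduction}, $G$ is either $2$-central or an inverting extension of some $P$.
In the latter case, an element $b\notin P$ has order at most $4$, so $\gen{b}$ is normal and $|P:\Omega_1(P)|=|G:C_G(b)|\le 2$.
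Then $\exp G\le 4$, which contradicts $n\ge 3$.
Hence $G$ is $2$-central, and Proposition \ref{p-central main} applies.
\end{rmk}

\end{document}
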